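\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\val}{\operatorname{val}}

\title{The Ext quivers of the descent algebras of types $A$ and $B$
in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Ext quivers of the descent algebras of the symmetric and
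hyperoctahedral groups, in all ranks and over all fields. The new case is the
modular one, where loops and oriented cycles appear. The proof views an
extension of two simple modules as a quasisymmetric function and evaluates it
on nested commutators in a free group.
\end{abstract}

\section{Introduction}

Let $\kk$ be a field of characteristic $p\ge0$, and let $(W,S)$ be a finite
Coxeter system. For $I\subseteq S$, let $\BB_I\in\kk[W]$ be the sum of all
elements whose right descents lie in $I$. Solomon \cite{Sol76} showed that the
$\BB_I$ span a subalgebra, the \emph{descent algebra}. We call it
$\Sigma^A_n$ when $W$ is the symmetric group $S_n$, and $\Sigma^B_n$ when $W$
is the group of signed permutations of $n$ letters. All its simple modules are
one-dimensional. Its \emph{Ext quiver} has the simple left modules as vertices,
and has
\[
\dim\Ext^1(L,L')
\]
arrows from $L$ to $L'$. This is the quiver that underlies a presentation of
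the algebra by a quiver with relations.

These quivers are known for $p=0$. We solve the problem of finding them when
$p$ divides $|W|$, for all $n$ and in both types.

Grinberg and Vassilieva \cite{GV26} study
the $\BB$-basis over an arbitrary ring by pairing it with Dynkin elements
(nested commutators). The pairing is unitriangular because a Dynkin element has
only one term that begins with its innermost letter, so no denominators occur.
They use this to triangularize the action of $\Sigma_n^A$ on $\kk[S_n]$ and to
read off the diagonal. Lemma~\ref{lem.dynkin} uses the same expansion of Dynkin
elements, as one step in our study of the off-diagonal entry of a
two-dimensional module.

Section~\ref{sec.model} describes both algebras by means of words in a free
group. Section~\ref{sec.quiver} states the main theorem and constructs the
arrows. Sections~\ref{sec.dynkin} and~\ref{sec.proof} show that there are no
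others. As an application, Section~\ref{sec.gens} finds the least number of
generators of each algebra.

\section{A word model for the descent algebras}
\label{sec.model}

The simple modules will be seen to be defined over the prime field, so the
quiver depends only on $p$. Until Section~\ref{sec.gens}, we therefore take
$\kk$ to be algebraically closed.

\subsection{Compositions and quasisymmetric functions}

A \emph{composition} $\alpha=(\alpha_1,\dots,\alpha_r)$ is a finite sequence of
positive integers. It has size $|\alpha|=\sum_i\alpha_i$ and length
$\ell(\alpha)=r$. Its rearrangements are its \emph{anagrams}, and $\alpha\beta$
denotes concatenation. The series
\[
M_\alpha=\sum_{i_1<\dots<i_r}x_{i_1}^{\alpha_1}\cdots x_{i_r}^{\alpha_r}
\]
form a basis of the algebra $Q$ of quasisymmetric functions over $\kk$, which is
an integral domain. Let $Q_n$ and $Q_{\le n}$ be spanned by the $M_\alpha$ with
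$|\alpha|=n$ and $|\alpha|\le n$, respectively. Let $\Lambda\subseteq Q$ be the
ring of symmetric functions, and put $P_a=M_{(a)}$.

Let $\Gamma$ be the free group on letters $\ul t$, one for each $t\in\kk$. Its
elements are called \emph{words}, and $e$ is the empty word. Define a
homomorphism $\sigma$ from $\Gamma$ to the units of
$\kk\langle\langle z_1,z_2,\dots\rangle\rangle$, where $\deg z_a=a$, by
\[
\sigma(\ul t)=1+\sum_{a\ge1}t^az_a .
\]
Let $M_\alpha(X)$ be the coefficient of $z_{\alpha_1}\cdots z_{\alpha_r}$ in
$\sigma(X)$. By linearity, this defines $f(X)$ for all $f\in Q$ and
$X\in\Gamma$. For a \emph{positive} word $X=\ul{x_1}\cdots\ul{x_m}$, it is the
usual value $f(x_1,\dots,x_m,0,\dots)$. We have
\begin{equation}\label{eq.concat}
M_\gamma(XY)=\sum_{\gamma=\alpha\beta}M_\alpha(X)M_\beta(Y).
\end{equation}
Deconcatenation makes $Q$ a Hopf algebra, so the algebra maps $Q\to\kk$ form a
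group. Hence $f\mapsto f(X)$ is an algebra map for every word $X$. (Words are a
form of the virtual alphabets of \cite{KLT97}.)

We will often use two simple facts. First, an element of $Q$ or of $Q\otimes Q$
is determined by its values on positive words. Second, $f\in Q$ is symmetric if
and only if it is constant on the cosets of the commutator subgroup of $\Gamma$.
The ``only if'' holds because $\Lambda$ is cocommutative.

Let $t\cdot X$ be the word obtained from $X$ by replacing each $\ul x$ with
$\ul{tx}$. Let $\theta_X$ be the endomorphism $\ul t\mapsto t\cdot X$ of
$\Gamma$, and put $X\circ Y=\theta_X(Y)$. Let $\Theta_X$ be the continuous
algebra endomorphism that sends $z_a$ to the degree-$a$ part of $\sigma(X)$.
Then $\sigma\theta_X=\Theta_X\sigma$, as one checks on letters. In terms of
coefficients,
\begin{equation}\label{eq.subst}
M_\gamma(X\circ Y)=\sum_{\gamma=\gamma^1\cdots\gamma^r}
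M_{\gamma^1}(X)\cdots M_{\gamma^r}(X)\,
M_{(|\gamma^1|,\dots,|\gamma^r|)}(Y),
\end{equation}
where the $\gamma^i$ are nonempty. Finally, let $X\mapsto\ol X$ be the
anti-automorphism of $\Gamma$ that fixes all letters. Then
\begin{equation}\label{eq.rev}
M_{(\alpha_1,\dots,\alpha_r)}(\ol X)=M_{(\alpha_r,\dots,\alpha_1)}(X).
\end{equation}

\subsection{Multiplication of the $\BB$-basis}

We treat the two types together, with the following notation.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|}
\hline
\Sigma & \Sigma^* & X^\dagger & X\star Y & \one\\ \hline
\Sigma_n^A & Q_n & X & X\circ Y & \ul1\\ \hline
\Sigma_n^B & Q_{\le n} & \ol X\,\ul1\,X & X\,(X^\dagger\circ Y) & e\\ \hline
\end{array}
\]
In both types, $\one$ is neutral for $\star$, and
\begin{equation}\label{eq.star}
X\star(\one Y)=X\,\theta_{X^\dagger}(Y),\qquad
(X\star Y)^\dagger=X^\dagger\circ Y^\dagger .
\end{equation}
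For the second identity in type $B$, note that $X^\dagger$ is a palindrome, so
that $\theta_{X^\dagger}$ commutes with reversal.

In type $A$, we index the $\BB$-basis by the compositions of $n$ as usual:
$\BB_\alpha$ is the sum of the permutations that increase on consecutive blocks
of sizes $\alpha_1,\alpha_2,\dots$. Solomon's formula says that
$\BB_\alpha\BB_\beta$ has one term $\BB_\gamma$ for each nonnegative integer
matrix with column sums $\alpha$ and row sums $\beta$. Here $\gamma$ lists the
nonzero entries row by row.

In type $B$, we use the faces of the reflection arrangement. The face of
$v\in\mathbb R^n$ records the signs of all $v_i$ and $v_i\pm v_j$. The product
of the faces of $v$ and $v'$ is the face of $v+\delta v'$ for small $\delta>0$.
The face of $v$ has \emph{type} $\alpha$ if the $i$-th smallest nonzero value of
$|v_1|,\dots,|v_n|$ occurs $\alpha_i$ times; thus $|\alpha|\le n$. By
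Bidigare's theorem \cite{Bid97,Bro00}, the sums of all faces of a given type
span an algebra anti-isomorphic to $\Sigma_n^B$, and these sums correspond to
the $\BB_I$. We write $\BB_\alpha$ for the element that corresponds to the
type $\alpha$.

We identify the space $\Sigma^*$ in the table with the dual of $\Sigma$, by
making $(M_\alpha)$ the dual basis of $(\BB_\alpha)$. Put
$\BB(X)=\sum_\alpha M_\alpha(X)\BB_\alpha\in\Sigma$. Then $f(\BB(X))=f(X)$ for
$f\in\Sigma^*$, and the $\BB(X)$ with $X$ positive span $\Sigma$. The next lemma
restates the dualities of Gessel \cite{Ges84} and Chow \cite{Cho01}.

\begin{lem}\label{lem.product}
We have $\BB(X)\BB(Y)=\BB(X\star Y)$ for all words $X$ and $Y$.
\end{lem}

\begin{proof}
By \eqref{eq.concat}--\eqref{eq.rev}, the coefficients on both sides are given
by elements of $Q\otimes Q$. So we may assume that $X=\ul{x_1}\cdots\ul{x_m}$
and $Y=\ul{y_1}\cdots\ul{y_l}$.

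In type $A$, give an $l\times m$ matrix $(m_{ij})$ the weight
$\prod(y_ix_j)^{m_{ij}}$. The claim is then Solomon's formula, since the $y_ix_j$
read row by row spell $X\circ Y$.

In type $B$, put $x_0=y_0=1$. Then $\BB(X)$ corresponds to the sum of the faces
of all $v'\in\{-m,\dots,m\}^n$, with weights $\prod_ix_{|v'_i|}$. So
$\BB(X)\BB(Y)$ corresponds to the sum of the faces of all $v+\delta v'$, where
$v$ is weighted by $Y$ and $v'$ by $X$. A coordinate $i+\delta j$ has weight
$y_{|i|}x_{|j|}$. The weights of the positive coordinates, taken in increasing
order of the coordinates, spell
$X(y_1\cdot X^\dagger)\cdots(y_l\cdot X^\dagger)=X\star Y$.
\end{proof}

\subsection{The simple modules}

Define $\chi_a\in\Lambda$ by $\chi_a(X)=P_a(X^\dagger)$. Thus $\chi_a=P_a$ in
type $A$, and $\chi_a=1+2P_a$ in type $B$. Put
$\chi_\alpha=\prod_i\chi_{\alpha_i}$. By \eqref{eq.subst} and \eqref{eq.star},
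we have $\chi_\alpha(X\star Y)=\chi_\alpha(X)\chi_\alpha(Y)$. So if
$\alpha$ indexes an element of the $\BB$-basis, then $\chi_\alpha$ is the
character of a one-dimensional module $\kk_\alpha$. Moreover,
\[
M_\gamma(X\star Y)=\chi_\gamma(X)M_\gamma(Y)
+\bigl(\text{terms in $M_\beta(Y)$ with }\ell(\beta)<\ell(\gamma)\bigr).
\]
Hence left multiplication is triangular on the $\BB$-basis, and every simple
module is some $\kk_\gamma$.

If $p=2$, then $\chi_a=1$ in type $B$, so $\Sigma^B_n$ has only one simple
module. \emph{Outside Theorem~\ref{thm.main}\textbf{(d)} and its proof, we assume
that $p\ne2$ in type $B$.}

For $p=0$, the $\chi_a$ freely generate $\Lambda$. For $p>0$, we use the ring
$\WW$ of $p$-typical Witt vectors over $\kk$; see \cite{Haz09}. Let $[x]$ denote
the Teichm\"uller lift of $x$. If $X$ is positive,
$X^\dagger=\ul{x_1}\cdots\ul{x_m}$ and $p\nmid k$, put
\[
y_k(X)=[x_1]^k+\dots+[x_m]^k=(y_{k,0}(X),y_{k,1}(X),\dots)\in\WW .
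\]
Each $y_{k,i}$ is a symmetric function of degree at most $kp^i$, and it is
homogeneous of that degree in type $A$. Also $y_{k,0}=\chi_k$, and
\eqref{eq.star} gives
\begin{equation}\label{eq.witt}
y_k(X\star Y)=y_k(X)\,y_k(Y).
\end{equation}

\begin{lem}\label{lem.witt}
For $p>0$, the $y_{k,i}$ with $p\nmid k$ and $i\ge0$ freely generate $\Lambda$.
\end{lem}

\begin{proof}
In type $A$, the $y_{k,i}$ are the reductions of the integral symmetric functions
defined by $P_{kp^j}=\sum_{i\le j}p^iy_{k,i}^{\,p^{j-i}}$. Let $h_m$ be the
complete symmetric functions. Newton's identities give $P_m\equiv mh_m$ modulo
products, so $y_{k,i}\equiv kh_{kp^i}$. The claim follows, since $k$ is
invertible. Type $B$ is obtained from type $A$ by the substitution
$y_k\mapsto1+2y_k$ of Witt vectors. This is a polynomial change of coordinates
with a polynomial inverse.
\end{proof}

Call a partition \emph{reduced} if no part is divisible by $p$. Let
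$\alpha^\circ$ be the reduced partition obtained from $\alpha$ by replacing each
part $kp^i$, where $p\nmid k$, with $p^i$ copies of $k$. (For $p=0$, just sort
the parts.) For $p>0$ we have $\chi_{pa}=\chi_a^p$, so
$\chi_\alpha=\chi_{\alpha^\circ}$. The $\chi_k$ with $p\nmid k$ are
algebraically independent. Therefore
\[
\chi_\alpha=\chi_\beta\iff\alpha^\circ=\beta^\circ .
\]
So the \emph{vertices} of the quiver are the reduced partitions of size $n$ in
type $A$, and those of size at most $n$ in type $B$. This classification is due
to Atkinson, Pfeiffer and van Willigenburg \cite{AvW97,APvW02}.

\section{The Ext quiver of $\Sigma$}
\label{sec.quiver}

\subsection{The main theorem}

Let $m_k(\lambda)$ be the multiplicity of $k$ in $\lambda$, and let $\cup$
denote the union of multisets of parts.

\begin{theorem}\label{thm.main}
Let $\lambda$ and $\mu$ be distinct vertices.
\begin{enumerate}
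\item[\textbf{(a)}] For $p=0$ there are no loops. For $p>0$, the number of loops
at $\lambda$ is
\[
\sum_{k:\ m_k(\lambda)>0}\bigl\lfloor\log_p m_k(\lambda)\bigr\rfloor .
\]
\item[\textbf{(b)}] In type $A$, there is one arrow from $\lambda$ to $\mu$ if
\[
\lambda=(\nu\cup(a+b))^\circ\quad\text{and}\quad\mu=(\nu\cup(a,b))^\circ
\]
for some partition $\nu$ and some positive integers $a\ne b$. Otherwise there is
none.
\item[\textbf{(c)}] In type $B$, suppose that
\[
\lambda=(\nu\cup(a+b+c))^\circ\quad\text{and}\quad\mu=(\nu\cup(a,b,c))^\circ
\]
for some partition $\nu$ and some positive integers $a,b,c$, not all equal.
Then there are two arrows from $\lambda$ to $\mu$ if $a,b,c$ are distinct, and
one if exactly two of them are equal. If $\mu=(\lambda\cup(a,b))^\circ$ with
$a\ne b$, there is one arrow. In all other cases there is none.
\item[\textbf{(d)}] For $p=2$, the quiver of $\Sigma^B_n$ has one vertex and $n$
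loops.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex.4}
The quiver of $\Sigma_4^A$ for $p=2$ has the vertices $(1^4)$ and $(3,1)$.
Since $(1^4)=(4)^\circ=(2,1,1)^\circ$, there is an arrow in each direction
between them. There are also two loops at $(1^4)$.

The quiver of $\Sigma_3^B$ for $p=3$ has six vertices, an arrow from
$\varnothing$ to $(2,1)$, and a loop at $(1^3)$. These account for all $8$
dimensions of the algebra.
\end{example}

For $p=0$, Theorem~\ref{thm.main} is known. Type $A$ goes back to Garsia and
Reutenauer \cite{GR89} and is explicit in Schocker's survey \cite{Sch04}.
Type $B$ is due to Saliola \cite{Sal08}. In positive characteristic, the radical
was described in \cite{AvW97,APvW02}, and idempotents were constructed by Lim
\cite{Lim21}. Benson and Lim \cite{BL} compare characteristic $0$ with large
characteristics.

The closest earlier work is that of Erdmann and Lim \cite{ELa,EL26}, who compute
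modular quivers in small rank in order to classify the representation type. We
recall that \cite{ELa} also proposes a conjectural description in type $A$,
so we claim no priority for the shape of that answer. What is new, to our
knowledge, is the determination and proof of the quivers in all ranks when $p$
divides $|W|$.

\subsection{Construction of the arrows}

Let $\chi$ and $\chi'$ be products of $\chi_a$'s. We call $f\in Q$ a
\emph{$(\chi,\chi')$-derivation} if
\begin{equation}\label{eq.der}
f(X\star Y)=\chi(X)f(Y)+f(X)\chi'(Y)\qquad\text{for all }X,Y\in\Gamma .
\end{equation}
This forces $f(\one)=0$. For vertices $\lambda,\mu$, let $\Der(\lambda,\mu)$ be
the space of $(\chi_\mu,\chi_\lambda)$-derivations in $\Sigma^*$. By
Lemma~\ref{lem.product}, these are the linear forms $f$ for which
$\left(\begin{smallmatrix}\chi_\mu&f\\0&\chi_\lambda\end{smallmatrix}\right)$
is a representation of $\Sigma$. Hence
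\begin{equation}\label{eq.ext}
\Ext^1(\kk_\lambda,\kk_\mu)=\Der(\lambda,\mu)\big/\kk(\chi_\mu-\chi_\lambda).
\end{equation}

\begin{defn}
The \emph{basic} compositions are the pairs $(a,b)$ with $a>b$ and, in type $B$
only, the triples $(a,b,c)$ with $a>\max(b,c)$ or $a<b=c$.
\end{defn}

The first part of a basic composition occurs only once in it, and basic anagrams
have the same first part. A triple with three, two or one distinct values has
two, one or no basic anagrams, respectively.

For each basic $\alpha$ we define $F_\alpha\in Q_{\le|\alpha|}$ and
$\chi'_\alpha\in\Lambda$. In type $A$, put $F_{(a,b)}=M_{(a,b)}$ and
$\chi'_{(a,b)}=\chi_{a+b}$. In type $B$, put $\chi'_{(a,b)}=1$ and
$\chi'_{(a,b,c)}=\chi_{a+b+c}$, and
\begin{align*}
F_{(a,b)}&=\tfrac12\bigl(M_{(a,b)}-M_{(b,a)}\bigr)-\tfrac14(P_a-P_b),\\
F_{(a,b,c)}(X)&=\tfrac12M_{(a,b,c)}(X^\dagger)
+\tfrac18\bigl(\chi_{a+b}\chi_c+\chi_a\chi_{b+c}-2\chi_a\chi_b\chi_c\bigr)(X).
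\end{align*}

\begin{lem}\label{lem.F}
Each $F_\alpha$ is a $(\chi_\alpha,\chi'_\alpha)$-derivation.
\end{lem}

\begin{proof}
In type $A$, this is \eqref{eq.subst}. In type $B$, we use that
\begin{equation}\label{eq.pal}
M_{(a,b)}=M_{(b,a)}=\tfrac12(P_aP_b-P_{a+b})\qquad\text{on palindromes.}
\end{equation}
Put $N=M_{(a,b)}-M_{(b,a)}$. Then \eqref{eq.concat}, \eqref{eq.subst} and
\eqref{eq.pal} give
\begin{align}
P_a(X\star Y)&=P_a(X)+\chi_a(X)P_a(Y),\label{eq.P}\\
N(X\star Y)&=N(X)+(\chi_a\chi_b)(X)N(Y)
+(P_a\chi_b)(X)P_b(Y)-(P_b\chi_a)(X)P_a(Y).\nonumber
\end{align}
Since $\chi_a=1+2P_a$, the claim for $F_{(a,b)}$ follows.

For a triple, put $\pi=P_aP_bP_c$, $\pi'=P_{a+b+c}$, $\kappa_1=P_{a+b}P_c$ and
$\kappa_2=P_aP_{b+c}$. Let $U=X^\dagger$ and $T=Y^\dagger$, and write
\[
\partial g=g(U\circ T)-\pi(U)g(T)-g(U)\pi'(T).
\]
By \eqref{eq.subst} and \eqref{eq.pal},
\[
\partial M_{(a,b,c)}=\frac14\sum_{i=1}^2(\pi-\kappa_i)(U)\,(\kappa_i-\pi')(T),
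\qquad
\partial(\kappa_i-\pi)=-(\pi-\kappa_i)(U)\,(\kappa_i-\pi')(T).
\]
So $\partial$ kills $M_{(a,b,c)}+\frac14(\kappa_1+\kappa_2-2\pi)$. By
\eqref{eq.star}, this is the claim.
\end{proof}

\begin{lem}\label{lem.ratio}
For basic $\alpha$, the ratio $\chi_\alpha/\chi'_\alpha$ is not $1$, and it
determines $\alpha$ up to anagram.
\end{lem}

\begin{proof}
At the word $\one\,\ul t$, the function $\chi_a$ has the value $1+qt^a$, where
$q=1$ in type $A$ and $q=2$ in type $B$. So the ratio becomes a rational function
$1+mqt^a+\cdots$ of $t$, where $a$ is the smallest part and $m$ is its
multiplicity. Here $m\le2$, with equality only in type $B$, so $mq\ne0$.

This rational function has degree $0$, except for pairs in type $B$. So it
determines $\ell(\alpha)$. Now let $\alpha$ and $\beta$ be basic, of equal
length, and not anagrams. Cancel their common parts. Let $a$ be the smallest
remaining part, and say that it remains $m$ times in $\alpha$. Then $a<|\alpha|$
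and $a<|\beta|$. Hence the quotient of the two ratios is $1+mqt^a+\cdots\ne1$.
\end{proof}

In particular, the cases in Theorem~\ref{thm.main}\textbf{(c)} exclude each
other. The arrows in \textbf{(b)} and \textbf{(c)} will be the derivations
$\chi_\nu F_\alpha$.

\section{The free group and the Dynkin words}
\label{sec.dynkin}

\subsection{Definitions}

Write $(X,Y)=X^{-1}Y^{-1}XY$. Let $\Gamma=\Gamma_1\supseteq\Gamma_2\supseteq
\cdots$ be the lower central series. Recall from \cite[Chapter 5]{MKS} that
$\bigoplus_r\Gamma_r/\Gamma_{r+1}$ is the free Lie ring on the letters. Its
$r$-th component is generated by the \emph{Dynkin words}
\[
V(t)=V(t_1,\dots,t_r)=((\cdots((\ul{t_1},\ul{t_2}),\ul{t_3}),\dots),\ul{t_r}).
\]

For $d\in\Gamma_r$, every monomial in $\sigma(d)-1$ has at least $r$ factors.
The part with exactly $r$ factors is additive in $d$, and it turns group
commutators into ring commutators. This has two consequences. Every
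$f\in Q_{\le n}$ is constant on the cosets of $\Gamma_{n+1}$. Also,
\begin{equation}\label{eq.lead}
F_\alpha(Xd)=F_\alpha(X)+M_\alpha(d)
\qquad\text{for basic $\alpha$ and }d\in\Gamma_{\ell(\alpha)} .
\end{equation}
To check \eqref{eq.lead} in type $B$, use \eqref{eq.concat}, \eqref{eq.rev} and
the congruence
\begin{equation}\label{eq.bar}
\ol d\equiv d^{\,(-1)^{r-1}}\pmod{\Gamma_{r+1}}\qquad\text{for }d\in\Gamma_r .
\end{equation}
The latter holds because the automorphism $X\mapsto\ol X^{\,-1}$ inverts every
letter.

A permutation $w=(w_1,\dots,w_r)$ has \emph{V-shape} if it decreases until it
reaches $1$ and increases afterwards. Let $\val w$ be the position of $1$. By
induction on $r$, one has in any associative ring the expansion used in
\cite{GV26}:
\begin{equation}\label{eq.V}
[[\cdots[\xi_1,\xi_2],\dots],\xi_r]
=\sum_{w\text{ of V-shape}}(-1)^{\val w-1}\,\xi_{w_1}\cdots\xi_{w_r}.
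\end{equation}
We write $t^\alpha=t_1^{\alpha_1}\cdots t_r^{\alpha_r}$.

\begin{lem}\label{lem.dynkin}
\textbf{(a)} Let $\alpha$ and $\beta$ be basic of length $r$. The coefficient of
$t^\beta$ in $M_\alpha(V(t_1,\dots,t_r))$ is $1$ if $\alpha=\beta$, and $0$
otherwise.

\textbf{(b)} Let $1\le j\le r$. In $\Gamma_r/\Gamma_{r+1}$, the word $V(t)$ is an
integer combination of the words $V(t_{w_1},\dots,t_{w_r})$ with $w\in S_r$ and
$w_1=j$. The coefficients do not depend on $t$.

\textbf{(c)} The $F_\alpha$ are linearly independent as functions on the coset
$\one\Gamma_2$.
\end{lem}

\begin{proof}
\textbf{(a)} Apply \eqref{eq.V} to $\xi_i=\sum_at_i^az_a$. This gives
\[
M_\alpha(V(t))=\sum_{w\text{ of V-shape}}(-1)^{\val w-1}\,
t_{w_1}^{\alpha_1}\cdots t_{w_r}^{\alpha_r}.
\]
If $w$ contributes to $t^\beta$, then $\alpha$ and $\beta$ are anagrams. So
$\alpha_1=\beta_1$, and this part occurs once, which forces $w_1=1$. The only
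such $w$ of V-shape is the identity.

\textbf{(b)} Let $j>1$. In the Lie ring, $V(t_1,\dots,t_j)$ equals
$-[\ul{t_j},V(t_1,\dots,t_{j-1})]$. Expand this by applying \eqref{eq.V} to the
operators $\xi_i\colon x\mapsto[x,\ul{t_i}]$, acting on the right. Then bracket
with $\ul{t_{j+1}},\dots,\ul{t_r}$.

\textbf{(c)} Restrict a linear relation to $\one\Gamma_3$. By \eqref{eq.lead},
the $F_{(a,b)}$ vanish there, and by \textbf{(a)} the coefficients of the triples
are $0$. Then \eqref{eq.lead} and \textbf{(a)} show the same for the pairs.
\end{proof}

\subsection{Additive functions on the commutator subgroup}

For $c\in\Gamma_2$, put $\tau_c=\theta_{(\one c)^\dagger}$. By \eqref{eq.star},
we have $(\one c)\star(\one d)=\one c\,\tau_c(d)$.

Let $c\in\Gamma_i$ with $i\ge2$. By \eqref{eq.bar}, we have
$(\one c)^\dagger\equiv\ul1\,c^{\,\varepsilon_i}$ modulo $\Gamma_{i+1}$, where
\[
\varepsilon_i=1\ \text{ in type }A,\qquad
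\varepsilon_i=1+(-1)^{i-1}\ \text{ in type }B .
\]
Let $D_c$ be the derivation of the free Lie ring that sends each $\ul t$ to the
class of $t\cdot c$ in $\Gamma_i/\Gamma_{i+1}$. An endomorphism of $\Gamma$ that
fixes each letter modulo $\Gamma_i$ induces a derivation of degree $i-1$ of this
Lie ring. (This is the standard fact behind the filtration of Andreadakis
\cite{And65}.) For $\tau_c$ and $d\in\Gamma_j$, it says that
\begin{equation}\label{eq.tau}
d^{-1}\tau_c(d)\in\Gamma_{i+j-1},\quad\text{with class }
\varepsilon_iD_c(d)\text{ modulo }\Gamma_{i+j}.
\end{equation}

\begin{defn}
A function $\phi\colon\Gamma_2\to\kk$ is \emph{additive} if
$\phi(c)=g(\one c)$ for some $g\in Q_{\le n}$, and
\[
\phi(c\,\tau_c(d))=\phi(c)+\phi(d)\qquad\text{for all }c,d\in\Gamma_2 .
\]
\end{defn}

Every $\chi_a$ equals $1$ on $\one\Gamma_2$. So each derivation $f\in Q_{\le n}$
gives an additive function $c\mapsto f(\one c)$.

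\begin{lem}\label{lem.top}
Let $r\ge2$, and let $\phi$ be additive and zero on $\Gamma_{r+1}$. Then:

\textbf{(a)} We have $\phi(cd)=\phi(c)+\phi(d)$ for $c\in\Gamma_2$ and
$d\in\Gamma_r$.

\textbf{(b)} We have $\phi(V(t_1,\dots,t_r))=\sum_\alpha u_\alpha t^\alpha$ with
$u_\alpha\in\kk$, where $\alpha$ runs over the compositions with
$\ell(\alpha)=r$ and $|\alpha|\le n$. If all $u_\alpha$ are $0$, then $\phi$ is
zero on $\Gamma_r$.

\textbf{(c)} For each $j$, the number $u_\alpha$ is an integer combination of the
$u_\beta$, where $\beta$ runs over the anagrams of $\alpha$ with
$\beta_1=\alpha_j$.
\end{lem}

\begin{proof}
\textbf{(a)} Fix $m>\max(n,r)$. By \eqref{eq.tau}, the map $\tau_c$ induces the
identity on each $\Gamma_j/\Gamma_{j+1}$. So it maps $\Gamma_r/\Gamma_m$ onto
itself. Choose $d'\in\Gamma_r$ with $\tau_c(d')\equiv d$ modulo $\Gamma_m$. Then
$d'\equiv d$ modulo $\Gamma_{r+1}$, and $\phi(cd)=\phi(c)+\phi(d')$. The case
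$d\in\Gamma_{r+1}$ shows that $\phi$ is constant on the cosets of
$\Gamma_{r+1}$. Hence $\phi(d')=\phi(d)$ in general.

\textbf{(b)} The left side is a polynomial in $t$ of degree at most $n$. It
vanishes when some $t_i$ is $0$, because $\sigma(\ul0)=1$ and $\phi(e)=0$. So
only positive exponents occur. The last claim follows from \textbf{(a)}.

\textbf{(c)} Apply $\phi$ to Lemma~\ref{lem.dynkin}\textbf{(b)} and compare the
coefficients of $t^\alpha$.
\end{proof}

The next lemma is the heart of the proof. Put $h=2$ in type $A$ and $h=3$ in
type $B$, so that $\varepsilon_h\ne0$ in $\kk$.

\begin{lem}\label{lem.vanish}
Every additive function $\phi$ is zero on $\Gamma_{h+1}$.
\end{lem}

\begin{proof}
We know that $\phi$ is zero on $\Gamma_{r+1}$ for large $r$. Assume this for some
$r>h$. We show that all the $u_\alpha$ of Lemma~\ref{lem.top} are $0$; downward
induction then finishes the proof. By Lemma~\ref{lem.top}\textbf{(c)}, it
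suffices to treat those $\alpha$ \emph{whose first part is a largest part}.

Put $m=r-h+1\ge2$, and let $c=V(s_1,\dots,s_h)$ and $d=V(t_1,\dots,t_m)$.
Additivity gives $\phi(c\,\tau_c(d))=\phi(d\,\tau_d(c))$. Moreover, $cd\equiv dc$
modulo $\Gamma_{r+1}$. So \eqref{eq.tau} and Lemma~\ref{lem.top}\textbf{(a)} yield
\begin{equation}\label{eq.comm}
\varepsilon_h\,\phi(D_c(d))=\varepsilon_m\,\phi(D_d(c)).
\end{equation}
This is an identity of polynomials in $s$ and $t$. Put
$a=\alpha_1+\dots+\alpha_h$, and consider the monomial
\[
s_1^{\alpha_1}\cdots s_h^{\alpha_h}\;
t_1^{\,a}\,t_2^{\alpha_{h+1}}\cdots t_m^{\alpha_r}.
\]
By our choice of $\alpha$, the number $a$ exceeds every part of $\alpha$.

The element $D_c(d)$ is a sum of $m$ terms. In the $i$-th one, $\ul{t_i}$ is
replaced by $V(t_is_1,\dots,t_is_h)$. Hence, in each monomial that this term
contributes, the exponent of $t_i$ equals the total degree in $s$. For our
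monomial this forces $i=1$. The first term is
$V(t_1s_1,\dots,t_1s_h,t_2,\dots,t_m)$, and it contributes $u_\alpha$.

Similarly, in each monomial of $\phi(D_d(c))$, the exponent of some $s_i$ equals
the total degree in $t$. For our monomial that degree is at least
$a>\alpha_i$, so there is no contribution. Thus \eqref{eq.comm} gives
$\varepsilon_hu_\alpha=0$.
\end{proof}

\begin{proposition}\label{prop.additive}
Every additive function is a linear combination of the functions
$c\mapsto F_\alpha(\one c)$ with $\alpha$ basic and $|\alpha|\le n$.
\end{proposition}

\begin{proof}
Let $\phi$ be additive. In type $B$, Lemma~\ref{lem.vanish} lets us apply
Lemma~\ref{lem.top} with $r=3$. By \eqref{eq.lead} and
Lemma~\ref{lem.dynkin}\textbf{(a)}, we can subtract a combination of the stated
functions so that $u_\alpha=0$ for all basic triples. By
Lemma~\ref{lem.top}\textbf{(c)}, we then have $u_\alpha=0$ for all nonconstant
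triples. The polynomial $\phi(V(t_1,t_2,t_3))$ is antisymmetric in $t_1,t_2$, and
$p\ne2$, so $u_{(a,a,a)}=0$ as well.

So in both types we may assume that $\phi$ is zero on $\Gamma_3$. Apply
Lemma~\ref{lem.top} with $r=2$. Antisymmetry gives $u_{(a,b)}=-u_{(b,a)}$. Since
$V(t,t)=e$, it follows that $u_{(a,a)}=0$, even when $p=2$. A second subtraction
makes $u_{(a,b)}=0$ for all $a>b$, and then $\phi=0$.
\end{proof}

\section{Proof of the main theorem}
\label{sec.proof}

We first reduce to symmetric derivations, and then classify those.

\begin{lem}\label{lem.reduce}
Let $f\in\Der(\lambda,\mu)$, where $\lambda=\mu$ is allowed. Then $f$ is the sum
of a symmetric element of $\Der(\lambda,\mu)$ and a linear combination of
functions $\chi_\nu F_\alpha$, where $\alpha$ is basic, $\nu$ is a reduced
partition, and
\begin{equation}\label{eq.weights}
\chi_\mu=\chi_\nu\chi_\alpha,\qquad\chi_\lambda=\chi_\nu\chi'_\alpha .
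\end{equation}
Conversely, each such $\chi_\nu F_\alpha$ lies in $\Der(\lambda,\mu)$.
\end{lem}

\begin{proof}
The converse follows from Lemma~\ref{lem.F}, since \eqref{eq.weights} gives
$|\nu|+|\alpha|=|\mu|$ and hence $\chi_\nu F_\alpha\in\Sigma^*$.

By Proposition~\ref{prop.additive}, we have $f=\sum_\alpha b_\alpha F_\alpha$ on
$\one\Gamma_2$, with $b_\alpha\in\kk$ and $|\alpha|\le n$. Call a word
\emph{regular} if $\chi_1\cdots\chi_n$ is nonzero on it. The regular words form a
union of cosets of $\Gamma_2$. On them, define
\[
g_\alpha=\chi_\mu/\chi_\alpha,\qquad s=f-\sum_\alpha b_\alpha g_\alpha F_\alpha .
\]

\emph{Step 1: $s$ is constant on cosets of $\Gamma_2$.} Fix a regular $X$. For
$u=\one c\in\one\Gamma_2$, the derivation identities give
\[
s(X\star u)-s(X)=\chi_\mu(X)\Bigl(f(u)-\sum_\alpha b_\alpha F_\alpha(u)\Bigr)=0 .
\]
By \eqref{eq.star}, the function $G(d)=s(Xd)-s(X)$ on $\Gamma_2$ therefore
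vanishes on $\theta_{X^\dagger}(\Gamma_2)$.

Work modulo terms of degree greater than $n$, and let $C$ be the linear span of
$\sigma(\Gamma_2)$. By \eqref{eq.concat}, $G(d)$ is a linear function of
$\sigma(d)\in C$. This linear function vanishes on
$\Theta_{X^\dagger}(C)\subseteq C$. But $\Theta_{X^\dagger}$ sends $z_a$ to
$\chi_a(X)z_a$ plus longer monomials, so it is injective in degrees at most $n$.
As $C$ is finite-dimensional, $\Theta_{X^\dagger}(C)=C$. Hence $G=0$.

\emph{Step 2: the characters match.} Let $Y$ be regular and $u\in\one\Gamma_2$.
Then $u\star Y\in Y\Gamma_2$, so Step 1 gives
\[
0=s(u\star Y)-s(Y)
=\sum_\alpha b_\alpha F_\alpha(u)\,\bigl(\chi_\lambda-g_\alpha\chi'_\alpha\bigr)(Y).
\]
By Lemma~\ref{lem.dynkin}\textbf{(c)}, we get
$\chi_\lambda\chi_\alpha=\chi_\mu\chi'_\alpha$ whenever $b_\alpha\ne0$. This holds
on regular words, hence in the domain $Q$. By Lemma~\ref{lem.ratio}, all $\alpha$
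with $b_\alpha\ne0$ are anagrams of each other. So they have a common length $r$
and a common $g_\alpha=g$.

\emph{Step 3: there is no denominator.} Suppose that $b_\alpha\ne0$. For regular
$X$, Step 1 and \eqref{eq.lead} give
\[
f\bigl(XV(t_1,\dots,t_r)\bigr)-f(X)=g(X)\sum_\beta b_\beta M_\beta(V(t)).
\]
Take the coefficient of $t^\alpha$. On the left, \eqref{eq.concat} shows that it
is $g_0(X)$ for some $g_0\in Q$. On the right, it is $b_\alpha g(X)$ by
Lemma~\ref{lem.dynkin}\textbf{(a)}. So $g_0\chi_\alpha=b_\alpha\chi_\mu$. In
particular $g_0$ is symmetric, and $\chi_\alpha$ divides $\chi_\mu$ in $\Lambda$.
Both are monomials in free generators of $\Lambda$. Hence $g=\chi_\nu$ for a
reduced partition $\nu$, and \eqref{eq.weights} holds.

It follows that $s$ is an element of $\Der(\lambda,\mu)$. By Step 1, the function
$\chi_1\cdots\chi_n\,s$ is constant on all cosets of $\Gamma_2$. So it is
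symmetric, and so is $s$.
\end{proof}

\begin{lem}\label{lem.sym}
The symmetric elements of $\Der(\lambda,\mu)$ have the following basis.

\textbf{(a)} If $\lambda\ne\mu$: the single function $\chi_\mu-\chi_\lambda$.

\textbf{(b)} If $\lambda=\mu$ and $p=0$: the empty set.

\textbf{(c)} If $\lambda=\mu$ and $p>0$: the functions
\[
\chi_\lambda\cdot\bigl(y_{k,1}/y_{k,0}^{\,p}\bigr)^{p^{j-1}}
\qquad\text{with $p\nmid k$, $j\ge1$ and }p^j\le m_k(\lambda).
\]
\end{lem}

\begin{proof}
Let $s\in\Der(\lambda,\mu)$ be symmetric.

\textbf{(a)} For positive $X$ and $Y$, the words $X\star Y$ and $Y\star X$ have
the same letters. So \eqref{eq.der} gives
$(\chi_\mu-\chi_\lambda)(X)\,s(Y)=s(X)\,(\chi_\mu-\chi_\lambda)(Y)$.

\textbf{(b)} Here $s$ is a linear combination of characters of $\Sigma$, so it
kills the radical. It also kills each idempotent $x$, because
$s(x)=2\chi_\lambda(x)s(x)$ and $\chi_\lambda(x)\in\{0,1\}$. The idempotents span
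$\Sigma$ modulo the radical, so $s=0$.

\textbf{(c)} By Lemma~\ref{lem.witt}, $s$ is a polynomial in the $y_{k,i}$, and
\eqref{eq.der} is an identity of polynomials. By \eqref{eq.witt}, it says that
$s/\chi_\lambda$ is a group homomorphism $\prod_k\WW^\times\to(\kk,+)$, where
finitely many $k$ suffice. This homomorphism is the sum of its restrictions
$\psi_k$ to the factors.

The map $y\mapsto y_1/y_0^p$ is a surjective homomorphism $\WW^\times\to\kk$ with
kernel $[\kk^\times](1+p^2\WW)$. Every element of this kernel is a $p$-th power.
For $[\kk^\times]$ this is clear. For $1+p^2\WW$ and odd $p$, use the logarithm.
For $p=2$, use $(1+2x)^2=1+4(x+x^2)$; the map $x\mapsto x+x^2$ is onto $\WW$ by
Hensel's lemma, as $\kk$ is algebraically closed.

Since $\psi_k$ kills $p$-th powers, we get $\psi_k(y)=A_k(y_1/y_0^p)$, where
$A_k(\xi)=\psi_k(1,\xi,0,\dots)$. This is an additive polynomial, so it is a
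linear combination of the $\xi^{p^{j-1}}$ with $j\ge1$. Thus $s$ is a linear
combination of the displayed Laurent monomials, at first with no bound on $j$.
These are distinct, and such a monomial is a polynomial exactly when
$p^j\le m_k(\lambda)$. Conversely, it then satisfies \eqref{eq.der}. Its degree is
at most $|\lambda|$, and it is homogeneous of degree $n$ in type $A$, so it lies
in $\Sigma^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
\textbf{(a)} By Lemma~\ref{lem.ratio}, the equations \eqref{eq.weights} have no
solution when $\lambda=\mu$. So by Lemma~\ref{lem.reduce}, every element of
$\Der(\lambda,\lambda)$ is symmetric. Now apply \eqref{eq.ext} and
Lemma~\ref{lem.sym}.

\textbf{(b)} and \textbf{(c)} By \eqref{eq.ext} and Lemmas~\ref{lem.reduce}
and~\ref{lem.sym}, the space $\Ext^1(\kk_\lambda,\kk_\mu)$ is spanned by the
$\chi_\nu F_\alpha$ that satisfy \eqref{eq.weights}. Note that $\alpha$ determines
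$\nu$. On $\one\Gamma_2$ we have $\chi_\nu=1$ and $\chi_\mu-\chi_\lambda=0$. So
these classes are linearly independent by Lemma~\ref{lem.dynkin}\textbf{(c)}.
By Lemma~\ref{lem.ratio}, the $\alpha$ that occur, if any, are exactly the basic
anagrams of one composition. Counting them gives the stated numbers.

\textbf{(d)} The only character is $1$, so the number of loops is the dimension
of the space of $(1,1)$-derivations in $Q_{\le n}$. Formula \eqref{eq.P} holds for
all $p$, and it shows that $P_1,\dots,P_n$ are such derivations. A derivation is
determined by its values on generators. So it remains to show that
$\BB_{(1)},\dots,\BB_{(n)}$ generate $\Sigma_n^B$.

By Lemma~\ref{lem.product}, the coefficient of $\BB_\gamma$ in
$\BB_\alpha\BB_\beta$ is that of $M_\alpha(X)M_\beta(Y)$ in
\[
\sum_{\gamma=\gamma'\gamma''}M_{\gamma'}(X)\,M_{\gamma''}(X^\dagger\circ Y).
\]
The second factor is homogeneous of degree $|\gamma''|$ in $Y$, and its constant
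term in $X$ is $M_{\gamma''}(Y)$. Therefore $\BB_\alpha\BB_\beta$ equals
$\BB_{\alpha\beta}$ plus terms $\BB_\gamma$ with $|\gamma|<|\alpha|+|\beta|$,
whenever $|\alpha|+|\beta|\le n$. Since $\BB_\varnothing=1$, induction on the size
completes the proof.
\end{proof}

\begin{example}
For $\Sigma^A_4$ and $p=2$, the two arrows of Example~\ref{ex.4} are given by
$M_{(3,1)}$ and $P_1M_{(2,1)}$. The two loops are given by $P_1^2M_{(1,1)}$ and
$M_{(1,1)}^2=M_{(2,2)}$.
\end{example}

\section{Generators}
\label{sec.gens}

Let $L_p(n)$ be the largest number of loops at a vertex in
Theorem~\ref{thm.main}\textbf{(a)}. It is the same in both types, since a
partition can be padded with $1$'s. We have $L_0(n)=0$.

\begin{corollary}
Let $\kk$ be infinite.

\textbf{(a)} The least number of elements that generate $\Sigma_n^A$ as a unital
algebra is $\max(2,L_p(n))$ for $n\ge3$. For $\Sigma_n^B$ with $n\ge6$ and
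$p\ne2$, it is $\max(3,L_p(n))$.

\textbf{(b)} For $p>0$, we have
$\lfloor\sqrt{n/p}\rfloor\le L_p(n)\le2\sqrt{n/p}$.
\end{corollary}

\begin{proof}
\textbf{(a)} By \eqref{eq.ext} and Theorem~\ref{thm.main}, the stated number is
$m=\max_{\lambda,\mu}\dim\Der(\lambda,\mu)$. At least $m$ generators are needed,
because a derivation is determined by its values on them.

Conversely, choose $m$ elements of $\Sigma$ on which no nonzero derivation
vanishes simultaneously. This is possible, since it is a nonempty Zariski-open
condition for each pair $(\lambda,\mu)$. Let $\Sigma'$ be the subalgebra they
generate, and let $J$ be the radical of $\Sigma$. The differences
$\chi_\mu-\chi_\lambda$ are derivations, so $\Sigma'$ separates the characters.
Hence $\Sigma'+J=\Sigma$.

Suppose that $\Sigma'\ne\Sigma$. As $J$ is nilpotent,
$J/((\Sigma'\cap J)+J^2)$ is then a nonzero bimodule over $\Sigma/J$. It has a
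one-dimensional quotient. Extend the resulting linear form on $J$ by zero on
$\Sigma'$. This gives a nonzero derivation that vanishes on our elements, a
contradiction.

\textbf{(b)} The $i$-th positive integer prime to $p$ is at most $2i-1$. Taking
$p$ copies of each of the first $j$ such integers gives a partition of size at
most $pj^2$ with $j$ loops. This proves the lower bound. The loops at $\lambda$
correspond to distinct multiples $kp^j$ of $p$, and their sum is at most
$\sum_k2k\,m_k(\lambda)\le2n$. So $pL_p(n)^2/2\le2n$.
\end{proof}

Thus two elements generate the descent algebra of $S_n$ over $\mathbb Q$, while
at least $\lfloor\sqrt{n/2}\rfloor$ are needed over $\mathbb Z$.

\section{Questions}

Two related problems are not settled here.

\begin{enumerate}
\item[\textbf{1.}] What is the Ext quiver in type $D$? Some types of faces split
into two orbits there, so the dual of the descent algebra is no longer modelled
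by functions on a single copy of $\Gamma$.

\item[\textbf{2.}] What are the relations among the arrows when $p$ divides
$|W|$? Their number is given by $\Ext^2$. Our argument finds the polynomial
homomorphisms from $(\one\Gamma_2,\star)$ to $\kk$, and the next step would be to
find the polynomial $2$-cocycles.
\end{enumerate}

\end{document}
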